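# Riemann's count of metric coefficients and the block diagonalisation of smooth metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth four-dimensional metric, of any signature, is locally 2+2 block diagonal. Grant and Vickers proved this for analytic metrics. More generally, in every dimension $n\ge4$, every smooth metric has local coordinates in which $n$ off-diagonal coefficients vanish, which is the largest possible number. We also determine which sets of coefficients of an analytic metric can be prescribed by a choice of coordinates: exactly the sets with at most $n$ elements. For smooth metrics we show that any $n-1$ coefficients can be prescribed, as can asymptotically almost every set of $n$ off-diagonal coefficients.

## 1. Introduction

Riemann [R] observed that a change of coordinates involves $n$ functions, and so can make only $n$ of the coefficients $g_{ij}$ equal to given quantities. We study whether this count is attained, and for which coefficients.

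### Previous results

- Geodesic parallel coordinates give $n-1$ vanishing coefficients in every dimension.
- Three-dimensional metrics can be diagonalised. See Cartan [C2] and Kowalski–Sekizawa [KS] for analytic metrics, DeTurck–Yang [DY] for smooth Riemannian metrics, and Segnan Dalmasso [S] for smooth Lorentzian metrics. Diagonalisation fails for $n\ge4$ [DY, To, GM].
- Grant and Vickers [GV] proved that *analytic* four-dimensional metrics can be block diagonalised. They noted that every covector is characteristic for the linearised system. Later accounts [DFK, S] retain the analyticity hypothesis.
- Prescribing all $g_{ij}$ with $i,j\le m$ in dimension $m(m+1)/2$ contains the local isometric embedding problem. That problem is solvable for analytic metrics [J, C1]. Recent preprints show that its smooth version fails for $m=2$ [O2] and holds for $m=4$ [L]. See also [BGY, GY, NM], and the work of Yang and Wang for $m\ge5$ cited in [L].

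To my knowledge, $n-1$ was the largest number of zeros known to be attainable for all smooth metrics in any dimension $n\ge4$.

### Results

Metrics are nondegenerate and of arbitrary signature. A *pattern* is a set $E$ of unordered pairs $ij$ from $\{1,\dots,n\}$, with $i=j$ allowed. We regard it as a graph on $n$ vertices, and count a loop as a cycle of length one.

Consider an $n$-manifold $(M,g)$, a point $p\in M$, and functions $h_{ij}$, $ij\in E$, defined near $0\in\mathbb R^n$. These data are *admissible* if there are vectors $e_i\in T_pM$, indexed by the looped vertices, whose Gram matrix is nondegenerate and agrees with $h_{ij}(0)$ wherever both are defined. If $E$ has no loops, all data are admissible.

Call $E$ *smoothly prescribable* if, for all smooth admissible data, there is a smooth diffeomorphism $Y$ from a neighbourhood of $0$ onto a neighbourhood of $p$ with
$$(Y^*g)_{ij}=h_{ij}\qquad(ij\in E).$$
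We do not require $Y(0)=p$. *Analytically prescribable* is defined in the same way.

**Theorem A.** *For $n=4$, the pattern $\{13,14,23,24\}$ is smoothly prescribable. In particular, near any point, every smooth four-dimensional metric can be written as*
$$g=\sum_{a,b=1}^2g_{ab}\,dx_a\,dx_b+\sum_{i,j=3}^4g_{ij}\,dx_i\,dx_j .$$
*The two blocks can be given any signatures that add up to the signature of $g$.*

**Theorem B.**

1. *A pattern is analytically prescribable if and only if $|E|\le n$.*
2. *The coefficients $g^{ij}$, $ij\in E$, of the inverse metric are analytically prescribable if and only if each component of $E$ contains at most one cycle. Here admissibility is defined using covectors.*

Part 1 contains the Janet–Cartan theorem, analytic diagonalisation in dimension three, and the theorem of Grant and Vickers.

Call an edge *essential* if deleting it increases the number of bipartite components. For example, all edges of a tree component are essential. So are all edges of a component with exactly one cycle, if that cycle is odd. A *hinge* is a loopless vertex of degree at least two, all of whose edges are essential.

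**Theorem C.** *A pattern $E$ is smoothly prescribable in each of the following cases.*

1. *$|E|<n$.*
2. *$|E|=n$, and every edge is disjoint from some pair of non-adjacent hinges.*

The example in [O2] shows that $\{11,12,22\}$ is not smoothly prescribable for $n=3$. Thus some hypothesis is needed in part 2.

**Corollary D.**

1. *For $n\ge4$, every smooth metric has coordinates near each point in which $n$ of the coefficients $g_{ij}$, $i<j$, vanish. The number $n$ is optimal. For $n\ge5$ one can arrange*
$$g_{12}=g_{23}=\dots=g_{n-1,n}=g_{15}=0 .$$
2. *The nontrivial block diagonal forms attainable by all smooth metrics are exactly those with block sizes $(1,n-1)$, $(1,1,1)$ or $(2,2)$.*
3. *Among the sets of $n$ off-diagonal coefficients, the proportion that are smoothly prescribable tends to $1$ as $n\to\infty$.*

*Proof.* For part 1, use Theorem A when $n=4$. In the displayed pattern the vertices of the five-cycle are hinges, and every edge avoids a non-adjacent pair of them. Optimality is proved in §3.2.

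The block sizes in part 2 are the only ones requiring at most $n$ zeros. They are attained by geodesic parallel coordinates, by [DY, S], and by Theorem A.

A uniformly random graph with $n$ vertices and $n$ edges has, with probability tending to one, at least three components that are paths on three vertices [ER]. Their midpoints are pairwise non-adjacent hinges, and an edge meets at most one of them. This gives part 3. ∎

I do not settle the smooth case for all remaining $n$-element patterns. The even cycles with $n\ge6$ are examples not covered.

### Methods

All three theorems perturb a suitably curved coordinate system on flat space.

For Theorem A, an explicit operator converts the degenerate linearisation into a third-order system of real principal type. The use of Nash–Moser theory for such systems follows [BGY, GY, NM], and a flat reference solution is used similarly in [L]. We prove the required tame estimate by the standard methods of positive commutators, going back to [Hö], and complex absorption.

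For Theorem C we do not invert the linearisation. Errors are corrected by the quadratic interaction of waves that almost solve the linearised equation. This idea comes from Nash [N] and Källén [K], and a smooth iteration of this kind for an underdetermined system appears in [O1]. When $|E|=n$ our system is determined, so we cannot rely on freely chosen wave amplitudes. Instead we write each low frequency as the difference of two high frequencies lying on two characteristic hyperplanes. The hinges supply these hyperplanes.

## 2. Linearisation and flat models

### 2.1 The graph

For $\sigma,\xi\in\mathbb R^n$, write $\sigma\xi=(\sigma_i\xi_i)_i$. Define $\iota,A(\xi):\mathbb R^n\to\mathbb R^E$ by
$$(\iota\sigma)_{ij}=\sigma_i+\sigma_j,\qquad (A(\xi)v)_{ij}=\xi_iv_j+\xi_jv_i .$$
Then $A(1,\dots,1)=\iota$, and
$$\big(A(\xi)(\sigma\xi)\big)_{ij}=\xi_i\xi_j\,(\iota\sigma)_{ij}.\tag{1}$$
The kernel of $\iota$ has one basis vector for each bipartite component, equal to $\pm1$ on its two sides and zero elsewhere. Hence an edge $e$ is essential exactly when the unit vector $\mathbf 1_e$ lies in $\operatorname{im}\iota$.

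Assume $|E|\le n$. Let $n_T$ be the number of tree components, including isolated loopless vertices. Let $C_1,\dots,C_u$ be the other bipartite components, and put $m=|E|-n+n_T$. Then
$$0\le m\le n_T,\qquad \dim\operatorname{coker}\iota=m+u .$$
In each $C_b$ choose an edge $i_bj_b$ lying on a cycle. This edge is not essential. Choose $m$ of the trees, and in each a vertex $t_a$ of degree at most one.

Call the vertices $j_b$ and $t_a$ *marked*. They lie in distinct bipartite components, and none is a hinge. If $|E|<n$, some tree has no marked vertex.

### 2.2 Rescaling

Given admissible data, choose coordinates centred at $p$ in which $H=g(0)$ has the following form.

- On the looped vertices, $H$ is the Gram matrix of the $e_i$. Looped vertices are orthogonal to loopless ones.
- At loopless vertices, $H_{ii}=\varepsilon_i=\pm1$.
- For distinct loopless $i,j$, we have $H_{ij}=\vartheta$ if $ij\notin E$ and neither vertex is among the $i_b,j_b,t_a$. Otherwise $H_{ij}=0$.

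Here $\vartheta\ne0$ is small and fixed. Its only use is in Lemma 6.

Put $m_i=1$ at looped vertices and $m_i=2$ elsewhere, and define
$$g^s_{ij}(y)=g_{ij}(sy),\qquad h^s_{ij}(x)=s^{m_i+m_j-2}h_{ij}(s^{m_1}x_1,\dots,s^{m_n}x_n).$$
These are smooth in $s$, or analytic for analytic data. Moreover $g^0=H$, and $h^0_{ij}=H_{ij}$ on $E$. Set
$$F_s(y)=\big((y^*g^s)_{ij}-h^s_{ij}\big)_{ij\in E}.$$
It suffices to solve $F_s(y)=0$ for one $s>0$, with $y$ a diffeomorphism between neighbourhoods of $0$. Indeed, $Y(X)=s\,y(s^{-m_1}X_1,\dots,s^{-m_n}X_n)$ then solves the original problem. Our solutions will be $C^1$-close, on a fixed neighbourhood, to a diffeomorphism fixing $0$.

### 2.3 Linearisation

Let $\gamma=y^*g^s$, with Christoffel symbols $\Gamma$, and let $T=dy\,\gamma^{-1}$. The formula for the Lie derivative of $\gamma$ gives
$$DF_s(y)\,Tv=Lv:=A(\partial)v+Bv,\qquad (Bv)_{ij}=-2\sum_k\Gamma_{ij}^kv_k .\tag{2}$$
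By (1), if $\iota\sigma=0$ then
$$L(\sigma\nabla\psi)=B(\sigma\nabla\psi),\tag{3}$$
which has only first order in $\psi$.

Call a germ $y_0$ *regular* if there is a first-order operator $R$ with the following properties.

- $\mathcal M=DF_s(y)R$ is a square first-order system.
- The coefficients of $R$ and $\mathcal M$ are functions of $(s,x,j^2y)$, analytic when the data are.
- $\mathcal M$ has a noncharacteristic covector at $s=0$, $y=y_0$, $x=0$.

The germ is regular provided that, at this point and for some $\xi$,
$$\operatorname{im}A(\xi)+\{B(\sigma\xi):\iota\sigma=0\}=\mathbb R^E .\tag{4}$$
To see this, consider $(v,(\psi_\sigma))\mapsto L(v+\sum\sigma\nabla\psi_\sigma)$, with $\sigma$ running over a basis of $\ker\iota$. It has first order by (3). Keep $|E|$ of its unknowns on which its symbol at $\xi$ is invertible.

**Lemma 1.** *There is an analytic germ $y_0(x)=x+O(|x|^2)$ with $F_0(y_0)=0$ for which $B_0:=B(0)$ satisfies*
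$$B_0v=\sum_{t\ \mathrm{marked}}v_tb_t,\qquad \mathbb R^E=\operatorname{im}\iota\oplus\operatorname{span}\{b_t\}.\tag{5}$$
*In particular $y_0$ is regular.*

*Proof.* Let $W$ be the set of vertices outside the trees. The form $H|_W$ is nondegenerate.

The vectors $\mathbf 1_{i_bj_b}$ are independent modulo $\operatorname{im}\iota$, because these edges are inessential and lie in different components. Tree edges are essential, so the vectors $(\lambda_i\lambda_j)_{ij\in E}$ with $\lambda\in\mathbb R^W$ span $\operatorname{coker}\iota$. Choose non-null covectors $\lambda^1,\dots,\lambda^m$ on $\mathbb R^W$ whose squares complete the $\mathbf 1_{i_bj_b}$ to a basis of the cokernel.

The metric $\varepsilon_i\,dx_i^2+\varepsilon_j(1+x_i)^2dx_j^2$ is flat. Hence there is an analytic germ $\Pi(x)=x+O(|x|^2)$ of $\mathbb R^W$ with
$$\Pi^*H=H+\sum_b\varepsilon_{j_b}\big((1+x_{i_b})^2-1\big)dx_{j_b}^2 .$$
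Among its Christoffel symbols $\Gamma_{ij}^k(0)$ with $ij\in E$, the only nonzero ones are $\Gamma_{i_bj_b}^{j_b}(0)=1$.

There is also an $H$-isometric immersion of a neighbourhood of $0\in\mathbb R^W$ of the form
$$Z(x)=x+\tfrac12\sum_a(\lambda^a\cdot x)^2e_{t_a}+O(|x|^3).$$
For a single non-null $\lambda$, take $e\perp\ker\lambda$ with $\lambda(e)=1$, and bend along a cylinder:
$$ze+w\longmapsto\Big(\int_0^z\sqrt{1-\varepsilon_t\zeta^2/H(e,e)}\,d\zeta\Big)e+w+\tfrac12z^2e_t,\qquad w\in\ker\lambda .$$
Composing $m$ such maps gives $Z$.

Put $y_0(x)=Z(\Pi(x_W))+x_{W^c}$. No edge joins $W$ to $W^c$, so $F_0(y_0)=0$. Since $\Gamma^k_{ij}(0)=\partial_i\partial_jy_0^k(0)$, we obtain (5) with
$$b_{j_b}=-2\cdot\mathbf 1_{i_bj_b},\qquad b_{t_a}=-2(\lambda^a_i\lambda^a_j)_{ij\in E}.$$
Finally, (5) gives (4) at $\xi=(1,\dots,1)$. ∎

## 3. Analytic metrics

### 3.1 A perturbation lemma

The next lemma applies to any analytic first-order operator $F_s$.

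**Lemma 2.** *Let $y_0$ be a regular analytic germ.*

1. *If $F_0(y_0)=0$, then for small $s$ there are analytic solutions of $F_s(y_s)=0$ on a fixed neighbourhood of $0$, with $y_s\to y_0$ in $C^2$.*
2. *If $F_0(y_0)=O(|x|^3)$, then $F_0(y)=0$ has analytic solutions whose 2-jets at $0$ are arbitrarily close to that of $y_0$.*

*Proof.* We use Newton's method in a classical majorant norm. Choose linear coordinates in which $dx_1$ is noncharacteristic. For $0<\rho,\kappa\le1$, set
$$\Big\|\sum f_\alpha x^\alpha\Big\|_\rho=\sum|f_\alpha|\frac{\alpha!}{|\alpha|!}\rho^{|\alpha|}\kappa^{\alpha_1},\qquad |f|_\rho=\sum_{|\alpha|\le2}\|\partial^\alpha f\|_\rho .$$
The first is a Banach algebra norm, and it dominates the supremum on the polydisc of radius $\kappa\rho/n$. Let $J=\int_0^{x_1}$. Checking on monomials gives
$$\|J\|\le\kappa,\qquad\|\partial_jJ\|\le\kappa\quad(j>1),\qquad \|\partial_jf\|_{\rho'}\le\frac{\|f\|_\rho}{\kappa(\rho-\rho')}.$$

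Write $\mathcal M=\sum a_j\partial_j+a_0$. If $\rho$, $|s|$ and $|y-y_0|_\rho$ are below a fixed small constant, then the $a_j$ are bounded and $a_1$ is close to a fixed invertible matrix, uniformly in $\kappa$. Fix $\kappa$ small. Then
$$\mathcal MJ=a_1+\sum_{j>1}a_j\partial_jJ+a_0J$$
is invertible. Thus $V_y=RJ(\mathcal MJ)^{-1}$ is a right inverse of $DF_s(y)$, bounded in $\|\cdot\|_\rho$ uniformly in $\rho,s,y$.

Put
$$y_{\nu+1}=y_\nu-V_{y_\nu}F_s(y_\nu),\qquad\rho_\nu=\tfrac\rho2(1+2^{-\nu}),\qquad d_\nu=4^\nu\rho^{-2}\|F_s(y_\nu)\|_{\rho_\nu}.$$
The derivative estimate and Taylor's formula give
$$|y_{\nu+1}-y_\nu|_{\rho_{\nu+1}}\le Cd_\nu,\qquad d_{\nu+1}\le Cd_\nu^2,$$
with $C$ independent of $\rho$. If $d_0$ is small, the iteration therefore converges to a solution with $|y-y_0|_{\rho/2}\le Cd_0$.

In case 1, fix $\rho$ and let $s\to0$. In case 2, take $s=0$ and note that $d_0=O(\rho)$. ∎

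### 3.2 Proof of Theorem B

*Sufficiency in part 1* follows from Lemmas 1 and 2.

*Sufficiency in part 2.* Here $|E|\le n$ and $m=0$. Choose coordinates in which $g^{-1}(0)$ is the matrix $H$ of §2.2, with $\vartheta=0$. This time put $m_i=2$ at looped vertices and $m_i=1$ elsewhere, and set
$$g^s(y)=g(s^2y),\qquad h^s_{ij}(x)=s^{4-m_i-m_j}h_{ij}(s^{m_1}x_1,\dots,s^{m_n}x_n).$$
As before, it suffices to solve $\gamma^{ij}=h^s_{ij}$ on $E$, where $\gamma=y^*g^s$. Use the model $y_0=\Pi\times\mathrm{id}$, constructed for the metric $H^{-1}$. It solves the equation at $s=0$.

With $X_i=\sum_k\gamma^{ik}\partial_k$ and variation $dy\cdot v$, the linearisation is
$$-X_iv^j-X_jv^i+\sum_kv^k\partial_k\gamma^{ij}.$$
For $v^k=\sigma_kX_k\psi$ with $\iota\sigma=0$, this equals
$$-\sigma_j[X_i,X_j]\psi+\sum_k\sigma_k(\partial_k\gamma^{ij})X_k\psi,$$
which again has first order.

At the model the last sum vanishes. The only nonzero brackets at $0$ are $[X_{i_b},X_{j_b}]=-2\varepsilon_{i_b}X_{j_b}$. At the covector on which every $X_k$ equals $1$, the symbols therefore span
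$$\operatorname{im}\iota+\operatorname{span}\{\mathbf 1_{i_bj_b}\}=\mathbb R^E .$$
So $y_0$ is regular, and Lemma 2 applies.

*Necessity.* Take $h_{ij}=\delta_{ij}$, which is admissible for every Riemannian metric. Put $N=n(n+1)/2$. The $k$-jets at $p$ of metrics admitting a solution lie in the image of a smooth map from a space of dimension at most
$$n\binom{n+k+1}{n}+(N-|E|)\binom{n+k}{n}.$$
If $|E|>n$ and $k$ is large, this is less than $N\binom{n+k}{n}$, the dimension of the space of metric jets. The image then has measure zero. There are finitely many patterns, so a single polynomial Riemannian metric admits no solution for any pattern with $|E|>n$.

In part 2, a component with more than one cycle has a vertex set $I$ carrying more than $|I|$ edges. The corresponding conditions $g^{-1}(dx_i,dx_j)=\delta_{ij}$ involve only the coordinates indexed by $I$. The other coordinates can be chosen from a fixed chart, in finitely many ways. The same count applies to this component, with the leading factor $n$ replaced by $|I|$. ∎

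## 4. Smooth block diagonalisation

In this section $E=\{13,14,23,24\}$, $H=\operatorname{diag}(\varepsilon_i)$ and $\sigma=(1,1,-1,-1)$. The signs $\varepsilon_i$ may be put in any order.

### 4.1 Reduction to a scalar principal symbol

For $W\in\mathbb R^E$, put
$$k_\xi(W)=\xi_2\xi_4W_{13}-\xi_2\xi_3W_{14}-\xi_1\xi_4W_{23}+\xi_1\xi_3W_{24}.$$
Define
$$C(x,\xi)=B(x)(\sigma\xi),\qquad P(x,\xi)=k_\xi(C(x,\xi)).$$
Thus $P$ is a real cubic form in $\xi$.

**Lemma 3.** *There is a third-order operator $S$, with coefficients polynomial in $B$, such that $LS$ has order three and principal part $P(x,\partial)\,\mathrm{Id}$. Moreover, (4) holds wherever $P\ne0$.*

*Proof.* Identify $\mathbb R^E$ with $\mathbb R^2\otimes\mathbb R^2$, and write $\xi=(\xi',\xi'')$. Then $A(\xi)(v',v'')=\xi'\otimes v''+v'\otimes\xi''$.

Put $\alpha=(\xi_2,-\xi_1)$ and $\beta=(\xi_4,-\xi_3)$. We have $(\alpha\cdot a)b-(\alpha\cdot b)a=\det(a,b)\,\xi'$, and likewise for $\beta$ and $\xi''$. For $U=a\otimes c$ and $W=b\otimes d$, it follows that
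$$k_\xi(U)W-k_\xi(W)U=(\beta\cdot c)\det(a,b)\,\xi'\otimes d+(\alpha\cdot b)\det(c,d)\,a\otimes\xi''.$$
By multilinearity, for all $U,W$ the left side equals $A(\xi)\ell(\xi,U,W)$ for a fixed trilinear map $\ell$. Taking $U=C(x,\xi)$ gives
$$P\,W=A(\xi)\,\ell(\xi,C,W)+k_\xi(W)\,C .$$
This proves the last assertion.

Let $S_2$ be the second-order operator obtained from $W\mapsto\ell(\xi,C(x,\xi),W)$ by replacing $\xi$ with $\partial$. By (3), the operator $Sw=S_2w+\sigma\nabla(k_\partial w)$ has the required property. ∎

**Lemma 4.** *For every choice of signs, there is an analytic solution $y_1$ of $F_0(y_1)=0$, with $y_1(0)=0$ and $dy_1(0)$ arbitrarily close to the identity, such that $\nabla_\xi P(0,\xi)\ne0$ for all real $\xi\ne0$.*

*Proof.* Let
$$\psi=x_1x_2x_3+x_1x_3x_4-\varepsilon_1x_1^2x_4+\varepsilon_3x_2x_3^2 .$$
Its Hessian is
$$(\psi_{ij})=\begin{pmatrix}-2\varepsilon_1x_4&x_3&x_2+x_4&x_3-2\varepsilon_1x_1\\ x_3&0&x_1+2\varepsilon_3x_3&0\\ x_2+x_4&x_1+2\varepsilon_3x_3&2\varepsilon_3x_2&x_1\\ x_3-2\varepsilon_1x_1&0&x_1&0\end{pmatrix}.$$
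Put $y^k=x_k+\varepsilon_k(\sigma_k\partial_k\psi+w_k)$, with $w$ a homogeneous cubic. Then
$$F_0(y)=A(\partial)w+f+O(|x|^3),\qquad f_{ai}=\sum_k\varepsilon_k\psi_{ak}\psi_{ik}.$$

For $a\in\{1,2\}$ and $i\in\{3,4\}$, let $a'$ and $i'$ be the other indices in their blocks. The Hessian shows that $x_{a'}x_{i'}$ has coefficient zero in $f_{ai}$. In $f_{13}$ and $f_{24}$ the coefficient is $-2+2$, and in the other two entries the monomial does not occur.

Every other quadratic monomial in position $ai$ lies in the image of $A(\partial)$. If it omits $x_{a'}$, take $w_i$ to be its primitive in $x_a$. If it omits $x_{i'}$, take $w_a$ to be its primitive in $x_i$. We can therefore choose $w$ so that $F_0(y)=O(|x|^3)$.

Since $\Gamma^k_{ai}(0)=\varepsilon_k\sigma_k\psi_{aik}$, we find $-\frac12P(0,\xi)=c+Q$, where
$$c=\xi_2\xi_4(\varepsilon_2\xi_2+\varepsilon_4\xi_4),\qquad Q=-\varepsilon_1\xi_4\xi_1^2+2(\xi_2-\xi_4)\xi_1\xi_3-\varepsilon_3\xi_2\xi_3^2 .$$
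Suppose $\nabla(c+Q)=0$. If $(\xi_1,\xi_3)=0$, then $\nabla c=0$. Since $c$ has distinct linear factors, $\xi=0$.

Otherwise $(\xi_1,\xi_3)$ is a nonzero vector in the kernel of the binary quadratic form $Q$. Hence $Q=0$ and
$$(\xi_2-\xi_4)^2=\varepsilon_1\varepsilon_3\xi_2\xi_4 .$$
Euler's identity gives $c=0$, so $\xi_2\xi_4=0$ or $\xi_2=\pm\xi_4$. In each case the last display forces $\xi_2=\xi_4=0$. The remaining equations are
$$\xi_3(2\xi_1-\varepsilon_3\xi_3)=0,\qquad\xi_1(\varepsilon_1\xi_1+2\xi_3)=0 .$$
They force $\xi_1=\xi_3=0$, a contradiction.

Thus the cubic is nonsingular, and $y$ is regular by Lemma 3. Nonsingularity is an open condition on the 2-jet. Apply Lemma 2(2) to the flat data and translate the resulting solution. ∎

### 4.2 A tame right inverse

Let $\mathbb B$ be the closed unit ball in $\mathbb R^4$. We use the terminology of Hamilton [Ha].

**Proposition 5.** *Let $P_0$ be a real cubic form with $\nabla P_0(\xi)\ne0$ for real $\xi\neq0$. Let $a(x,\partial)$ range over real square matrix operators of order at most three whose third-order part is scalar. For $a$ in a $C^\infty$ neighbourhood of zero, $P_0(\partial)+a$ has a smooth tame family of right inverses on $C^\infty(\mathbb B)$.*

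*Proof.* Place $\mathbb B$ in the torus $(\mathbb R/2\pi\mathbb Z)^4$. Extend coefficients and data by a fixed Seeley extension operator. Write $|a|_j$ for the $C^j$ norm of the coefficients and $\|\cdot\|_m$ for Sobolev norms.

Choose a smooth $\chi\ge0$ that vanishes exactly on $\mathbb B$, and set
$$\langle D\rangle=(1-\Delta)^{1/2},\qquad \mathcal D=\chi\langle D\rangle^3\chi,\qquad \mathcal T=P_0(\partial)+a+\mathcal D+\epsilon\langle D\rangle^4,$$
where $0\le\epsilon\le1$. It suffices to invert $\mathcal T$ tamely at $\epsilon=0$. In this proof, $P$ denotes the scalar third-order part of $P_0+a$.

*Step 1: an estimate allowing arbitrary second-order terms.* There is an integer $j_0$ such that, for $|a|_{j_0}$ small,
$$\|w\|_1\le C\big(\|(P+\mathcal D+\epsilon\langle D\rangle^4+R)w\|_{-1}+\|w\|_0\big).\tag{6}$$
Here $R$ is a second-order square system of any size. It may be the sum of a fixed classical pseudodifferential operator and a differential operator with coefficients in a bounded subset of $C^{j_0-1}$. The constant depends on these bounds, but the smallness required of $a$ does not.

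To prove (6), choose $\zeta$ supported in $|x|<2$ and equal to $1$ near $\mathbb B$. Put
$$\varphi=\zeta(x)\,x\cdot\nabla P_0(\xi)/|\xi|^2 .$$
Write $\{P,\varphi\}=\partial_\xi P\cdot\partial_x\varphi-\partial_xP\cdot\partial_\xi\varphi$. Near $\mathbb B$ we have $\{P_0,\varphi\}=|\nabla P_0|^2/|\xi|^2$, and elsewhere $\chi$ is bounded below. For $|a|_1$ small, therefore,
$$\{P,\varphi\}+C_1\chi^2|\xi|^2\ge c|\xi|^2 .$$

Let $\mathcal E$ be a scalar operator of order zero with principal symbol $e^{K\varphi}$. Expand
$$\operatorname{Re}\big\langle\mathcal E(P+\mathcal D+\epsilon\langle D\rangle^4+R)w,\ \mathcal Ew\big\rangle .$$
The contributions are as follows.

- Since $P+P^*$ has order two, the Hermitian parts of $\mathcal E^*P\mathcal E$ and $\mathcal E^*\mathcal ER$ have order two. Their principal symbols are at least $-Ce^{2K\varphi}|\xi|^2$, with $C$ independent of $K$.
- The operator $\mathcal E^*[\mathcal E,P]$ has principal symbol $Ke^{2K\varphi}\{P,\varphi\}$.
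- The operator $\mathcal E^*[\mathcal E,\mathcal D]$ has order two and purely imaginary principal symbol.
- We have $\langle\mathcal D\mathcal Ew,\mathcal Ew\rangle=\|\chi\mathcal Ew\|_{3/2}^2\ge KC_1\|\chi\mathcal Ew\|_1^2-C_K\|w\|_0^2$.
- The term containing $\epsilon$ is at least $-C_K\|w\|_0^2$, by Gårding's inequality.

Up to $-C_K\|w\|_0^2$, the sum is bounded below by a second-order form with principal symbol at least $(cK-C)e^{2K\varphi}|\xi|^2$. Take $K$ large and apply Gårding's inequality to obtain (6). All operator orders here are fixed, so the calculus [Ta] uses only a fixed number of derivatives of the coefficients.

*Step 2: removing the last term.* For $|a|_{j_0}$ and $\epsilon$ small,
$$\|w\|_1\le C\|\mathcal Tw\|_{-1}.\tag{7}$$
Otherwise there are $a_i\to0$ in $C^{j_0}$, $\epsilon_i\to0$ and $w_i$ with $\|w_i\|_1=1$ and $\|\mathcal T_iw_i\|_{-1}\to0$. By (6), a subsequence converges in $L^2$ to some $w\ne0$.

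The operator $P_0(\partial)$ is skew-adjoint, and $a_i+a_i^*$ has order two with coefficients tending to zero. Taking the real part of $\langle\mathcal T_iw_i,w_i\rangle$ therefore gives $\chi w=0$. Hence $w$ is supported in $\mathbb B$ and $P_0(\partial)w=0$. The Fourier transform on $\mathbb R^4$ gives $w=0$, a contradiction.

*Step 3: tame estimates.* Let $m\ge1$ and $W=(\partial^\alpha w)_{|\alpha|=m}$. Differentiating gives
$$(P+\mathcal D+\epsilon\langle D\rangle^4+R_m)W=(\partial^\alpha\mathcal Tw)_{|\alpha|=m}+\mathcal R .$$
We put into $R_m$ the differential terms with exactly $m+2$ derivatives on $w$. Their coefficients involve only $a$ and $\partial a$. We also include the fixed commutators $[\partial^\alpha,\mathcal D]$, using the Fourier multiplier of order $-m$ that recovers $w$, up to its mean, from $W$. Thus (6) applies to $R_m$.

Apart from a term bounded by $C\|w\|_0$, the remainder $\mathcal R$ is a sum of products $\partial^\beta a\,\partial^\gamma w$ with $|\beta|\le m$, $|\gamma|\le m+1$ and $|\beta|+|\gamma|\le m+3$. By interpolation,
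$$\|\mathcal R\|_{-1}\le C\|w\|_0+C\sum_{j\le m}|a|_{m+3-j}\|w\|_j\le C\big(\|w\|_m+|a|_{m+3}\|w\|_0\big).$$
Apply (6), absorb $\|w\|_m$ by interpolation, and use (7). This gives
$$\|w\|_{m+1}\le C_m\big(\|\mathcal Tw\|_{m-1}+(1+|a|_{m+3})\|\mathcal Tw\|_{-1}\big)\tag{8}$$
on a neighbourhood of $a=0$ independent of $m$, uniformly for small $\epsilon$.

*Step 4: existence.* For $\epsilon>0$, the operator $\mathcal T$ is elliptic of index zero. It is injective by (7), hence bijective on $C^\infty$. Letting $\epsilon\to0$ and using (8) shows that it is also bijective at $\epsilon=0$, with the tame estimate (8). The identity
$$\mathcal T_a^{-1}-\mathcal T_{a'}^{-1}=\mathcal T_a^{-1}(a'-a)\mathcal T_{a'}^{-1}$$
shows that the inverse is smooth in $a$, with tame derivatives. ∎

### 4.3 Proof of Theorem A

Form $LS$ at $(s,y)=(0,y_1)$ on the ball $r\mathbb B$. After dilation to $\mathbb B$ and multiplication by $r^3$, it converges in $C^\infty$ to $P(0,\partial)\,\mathrm{Id}$ as $r\to0$.

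Fix $r$ so small that Proposition 5 applies and $y_1$ embeds $r\mathbb B$. The proposition then applies to all $(s,y)$ near $(0,y_1)$ in $\mathbb R\times C^\infty(r\mathbb B,\mathbb R^4)$. If $G$ is the resulting right inverse of $LS$, then $V=TSG$ is a smooth tame right inverse of $DF_s(y)$.

The Nash–Moser theorem [Ha, Theorem III.1.1.3] states that a smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Apply it to $(s,y)\mapsto(s,F_s(y))$, whose derivative has the right inverse
$$(\dot s,f)\longmapsto\big(\dot s,\ V(f-\dot s\,\partial_sF_s(y))\big).$$
For small $s>0$ we obtain a smooth solution of $F_s(y)=0$ close to $y_1$. By §2.2, the pattern is smoothly prescribable. We may take $dy$ close to the identity, so the blocks have signatures $(\varepsilon_1,\varepsilon_2)$ and $(\varepsilon_3,\varepsilon_4)$. ∎

## 5. Smooth metrics in all dimensions

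We now prove Theorem C. Let $q=|E|\ge1$, and let $y_0$ be the model of Lemma 1. Write $E_*$ for the set of essential edges, and put $\xi^{(2)}=(\xi_i\xi_j)_{ij\in E}$.

### 5.1 Directions of oscillation

**Lemma 6.** *There are $\xi^1,\dots,\xi^q\in\mathbb Z^n$ such that the vectors $(\xi^\alpha)^{(2)}$ form a basis of $\mathbb R^E$, and each $\xi=\xi^\alpha$ has the following properties.*

1. *The set $Z=\{i:\xi_i=0\}$ is empty if $q<n$. It is a pair $\{a,a'\}$ of non-adjacent hinges if $q=n$.*
2. *$\mathbb R^E=\mathbb R^{E_*}+\operatorname{im}A(\xi)+\operatorname{span}\{b_t\}$.*
3. *There are $\sigma,\sigma'\in\mathbb R^n$, vanishing at the marked vertices, with $H^{-1}(\sigma\xi,\sigma'\xi)\ne0$. If $q<n$, then $\iota\sigma=\iota\sigma'=0$. If $q=n$, then $\iota\sigma$ is supported on edges at $a$, and $\iota\sigma'$ on edges at $a'$.*

*Proof.* Fix a set $Z$ as in property 1. We show that the other properties hold on a nonempty Zariski-open subset of $\{\xi_Z=0\}$.

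Let $\xi$ equal $1$ off $Z$. Then $A(\xi)$ and $\iota$ agree on the inessential edges, since these avoid $Z$. So property 2 holds at this $\xi$, by (5).

If $q<n$, take $\sigma=\sigma'$ to be the kernel vector of an unmarked tree. For $i$ in that tree, the coefficient of $\xi_i^2$ in $H^{-1}(\sigma\xi,\sigma\xi)$ is $H^{ii}\ne0$.

If $q=n$, choose an edge $e$ at $a$ and solve $\iota\sigma=\mathbf 1_e$. Subtract a kernel vector so that $\sigma$ vanishes at the marked vertices. It then also vanishes at the looped vertices and at the $i_b$. Its values at two neighbours of $a$ differ by $1$, so $\Sigma=\operatorname{supp}\sigma\setminus Z$ is nonempty. Define $\sigma'$ and $\Sigma'$ in the same way at $a'$.

If some $i$ lies in $\Sigma\cap\Sigma'$, the coefficient of $\xi_i^2$ in $H^{-1}(\sigma\xi,\sigma'\xi)$ is nonzero. Otherwise take $i\in\Sigma$ and $j\in\Sigma'$. Then $ij\notin E$, since an edge would force $\sigma_j=-\sigma_i\ne0$. Hence $H^{ij}=-\varepsilon_i\varepsilon_j\vartheta+O(\vartheta^2)\ne0$, and the coefficient of $\xi_i\xi_j$ is nonzero.

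The integer points of our open set are Zariski dense in $\{\xi_Z=0\}$. Their vectors $\xi^{(2)}$ therefore span the coordinate subspace of edges disjoint from $Z$. By hypothesis, these subspaces together span $\mathbb R^E$. ∎

Choose disjoint narrow double cones $\Omega_\alpha$ about the lines $\mathbb R\xi^\alpha$. We require that $|\Xi_j|\ge c|\Xi|$ on $\Omega_\alpha$ for $j\notin Z$. We also require that property 2 hold at all unit vectors in $\Omega_\alpha$, with a uniformly bounded linear choice of decomposition.

We work on the cube $Q=[-r,r]^n$, using trigonometric polynomials with frequencies in $r^{-1}\mathbb Z^n$. Their norm is the Wiener algebra norm $\|f\|=\sum|\hat f(\Xi)|$.

Let $\kappa\in r^{-1}\mathbb Z^n$ and $c\in\{\pm1,\pm i\}$. Put $\hat\xi=\xi^\alpha/|\xi^\alpha|$, $\pi=\sigma\hat\xi$ and $\pi'=\sigma'\hat\xi$, and define
$$m^0_{\alpha,\kappa,c}=\tfrac12\hat\xi^{(2)}\Big(H^{-1}(\pi,\pi)+H^{-1}(\pi',\pi')+2H^{-1}(\pi,\pi')\operatorname{Re}(\bar c\,e^{i\kappa\cdot x})\Big).$$
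For $\kappa=0$, at least one of $c=\pm1$ gives a nonzero constant vector. Fix such a choice, call the vector $m^0_\alpha$, and put $m_*=\sum_\alpha m_\alpha^0$.

Expanding in sines and cosines shows that every real $\mathbb R^E$-valued trigonometric polynomial has a decomposition
$$f=\sum_\alpha\theta_\alpha m_\alpha^0+\sum\omega_{\alpha,\kappa,c}\,m^0_{\alpha,\kappa,c},\qquad\omega\ge0,\qquad\sum|\theta|+\sum\omega\le C_0\|f\|.\tag{9}$$
Only frequencies $\kappa$ of $f$ occur, and $C_0$ is independent of $r$.

### 5.2 The correction step

Put $K=5n+2$, $d=16K(n+1)$ and $k_0=100d(n+3)$. All $C^j$ norms are taken on $Q$.

**Proposition 7.** *Fix sufficiently small $r,\eta,s_0>0$. For each $k\ge k_0$ there is $\tau_k>0$ with the following property. Suppose $|s|\le s_0$, $0<\tau\le\tau_k$, and $y$ is smooth with*
$$\|y-y_0\|_{C^{n+3}}\le\eta,\qquad\|y\|_{C^k}\le\tau^{-1},\qquad\|F_s(y)+\tau^2m_*\|_{C^0}\le\tau^3.\tag{10}$$
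*Then there is a smooth $y'$ with*
$$\|y'\|_{C^{k+1}}\le\tau^{-d},\qquad\|F_s(y')+\tau^{2d}m_*\|_{C^0}\le\tau^{3d},$$
*and $\|y'-y\|_{C^j}\le\tau^{1/2}$ for $j\le k/(4d)$.*

*Proof.* Put
$$\delta=r+\eta+s_0,\qquad\mu=\lceil\tau^{-8/k}\rceil,\qquad\Lambda=\mu^{K(n+1)},\qquad N=\lceil\log^2\tau\rceil .$$
Constants $C_0$ are independent of $r,\eta,s_0,k,\tau$. Other constants may depend on $r$, $k$ and the order of differentiation, but not on $s,y,\tau$. We always take $\tau$ small in terms of these constants. In particular,
$$\Lambda\le C\tau^{-d/(2k)}\le\tau^{-1/100}.$$
A quantity is *negligible* if it is $O(\tau^j)$ for every $j$. We write $\equiv$ for equality on $Q$ up to a negligible error. In linear statements this error is measured relative to the norm of the input.

**Step 1: smoothing.** Standard smoothing at frequency $\mu$ gives $\bar y$ with
$$\|\bar y-y\|_{C^j}\le C\mu^{j-k}\tau^{-1}\quad(j\le k),\qquad\|\bar y\|_{C^{j+2}}\le C\mu^j\quad(j\ge0).$$
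Every fixed smooth function of $(s,x,j^2\bar y)$ then has $C^j$ norm $O(\mu^j)$.

Extend each such function periodically, using a fixed extension operator rescaled from the unit cube, and discard its frequencies above $\mu^2$. This changes it negligibly in every $C^j(Q)$. The resulting Wiener norm is at most
$$C_0\sum_{|\beta|\le n+1}r^{|\beta|}\sup_Q|\partial^\beta f|.$$
We choose the extension to preserve constants, and use the same letters for the resulting polynomials. For the coefficients at $\bar y$ we obtain
$$\|B-B_0\|+\|\gamma^{-1}-H^{-1}\|\le C_0\delta,\qquad\|x_j\|\le C_0r .$$

The function $\mathsf e=F_s(\bar y)+\tau^2m_*$ has $C^0$ norm at most $2\tau^3$. Interpolating with its $C^{12(n+1)}$ norm gives
$$\|\mathsf e\|\le C\tau^{11/4}\mu^{n+1}\le\tau^{5/2}.$$

Taylor's formula gives
$$F_s(\bar y+Tv)=F_s(\bar y)+Lv+\sum_{l=2}^{4d}\mathcal Q_l(v)+O\big(\|v\|_{C^1}^{4d+1}\big).\tag{11}$$
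Here $\mathcal Q_l$ is homogeneous of degree $l$ in $(v,\partial v)$, and each of its terms has at most two differentiated factors. Its coefficients are functions of the kind just considered and have bounded Wiener norms. Moreover,
$$\mathcal Q_2(v)_{ij}=\gamma^{-1}(\partial_iv,\partial_jv)+\text{terms with an undifferentiated factor}.\tag{12}$$

**Step 2: inverting $L$ in the cones.** Let $f=\hat f e^{i\Xi\cdot x}$, with $\Xi\in\Omega_\alpha$ and $|\Xi|\ge\mu^6$. Decompose
$$\hat f=\sum_{e\in E_*}f_e\mathbf 1_e+A(\Xi/|\Xi|)u+\sum_tc_tb_t .$$
For each marked $t$, choose $\sigma^t\in\ker\iota$ equal to $1$ at $t$ and $0$ at the other marked vertices. For each $e\in E_*$, choose $\sigma^e$ with $\iota\sigma^e=\mathbf 1_e$.

No edge lies inside $Z$, so we can write $e=jl$ with $l\notin Z$. Set
$$\chi_e=-\frac{e^{i\Xi\cdot x}}{\Xi_j\Xi_l}\quad\text{if }\Xi_j\ne0,\qquad \chi_e=\frac{x_je^{i\Xi\cdot x}}{i\Xi_l}\quad\text{if }\Xi_j=0 .$$
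Then $\partial_j\partial_l\chi_e\equiv e^{i\Xi\cdot x}$. Also $\|\nabla\chi_e\|\le C_0r$, because $|\Xi_l|\ge c|\Xi|$ and a nonzero $\Xi_j$ has modulus at least $1/r$. Define
$$G_0f=\sum_ef_e\,\sigma^e\nabla\chi_e+\frac{u\,e^{i\Xi\cdot x}}{i|\Xi|}+\sum_tc_t\frac{\sigma^t\Xi}{\Xi_t}e^{i\Xi\cdot x}.$$
Extend this definition linearly. We make the choices at $\pm\Xi$ conjugate, so that $G_0$ preserves real functions.

By (1), applying $A(\partial)$ to the first two terms reproduces the first two parts of $f$. These terms have norm at most $C_0r\|f\|$. The third term is annihilated by $A(\partial)$, and by (5) its image under $B_0$ is the third part of $f$. Consequently
$$LG_0f\equiv f-\mathcal Kf,\qquad\|G_0\|\le C_0,\qquad\|\mathcal K\|\le C_0\delta\le\tfrac12 .$$
Both $G_0$ and $\mathcal K$ move frequencies by at most $2\mu^2$.

Call $\Xi$ *good* if $|\Xi|\ge\mu^7$ and its $\mu^3$-neighbourhood lies in one of the cones. On polynomials with good frequencies, put $G=G_0\sum_{j<N}\mathcal K^j$. Then
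$$LGf\equiv f,\qquad\|G\|\le C_0,\tag{13}$$
and $G$ moves frequencies by at most $\mu^3/2$.

**Step 3: waves.** We use waves in generations $0,1,\dots,6d$. Generation $0$ has one *base wave* for each $\alpha$, with the label $(\alpha,0,c)$ used to define $m^0_\alpha$. Each later generation has one wave for every label $(\alpha,\kappa,c)$ with $|\kappa|\le\mu^5$.

Give the waves distinct positive integers $j$. Require each integer in a generation to exceed $4d$ times every integer in earlier generations. This is possible with $j\le C\mu^{5n}$. The *carrier* of a wave is
$$\Theta=j\mu^{K\alpha}\xi^\alpha/r .$$

A signed sum of at most $4d$ carriers has the form $\sum_\alpha J_\alpha\mu^{K\alpha}\xi^\alpha/r$, with integers $|J_\alpha|\le C\mu^{5n}$. Call it *resonant* if all $J_\alpha$ vanish. Otherwise the last nonzero term dominates, and every frequency within $\mu^6$ of the sum is good and has modulus at most $\Lambda$. By the choice of the integers $j$:

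$(*)$ *A sum with exactly one term from its latest generation is not resonant.*

For a wave $w$ with label $(\alpha,\kappa,c)$ and carrier $\Theta$, set
$$\Xi=\Theta+\kappa-\kappa_ae_a,\qquad\Xi'=\Theta-\kappa_ae_a ,$$
where $e_a$ is the $a$-th coordinate vector and $a$ is arbitrary if $q<n$. Then $\Xi-\Xi'=\kappa$. If $q=n$, we also have $\Xi_a=\Xi'_{a'}=0$. Define
$$u_w=|\Theta|^{-2}\operatorname{Re}\big(\sigma\Xi\,e^{i\Xi\cdot x}+c\,\sigma'\Xi'e^{i\Xi'\cdot x}\big),\qquad U_w=u_w-G\big((B-B_0)u_w\big).$$
By (1), (5) and Lemma 6, $A(\partial)u_w=0$ and $B_0u_w=0$. Hence
$$LU_w\equiv0,\qquad\|U_w\|\le C_0/|\Theta|,\qquad\|U_w-u_w\|\le C_0\delta/|\Theta| .$$

The *low part* of a polynomial consists of its frequencies of modulus at most $\mu^6$. The rest is its *high part*. Let $m_w$ be the low part of $\mathcal Q_2(U_w)$. Formula (12) gives
$$\|m_w-m^0_{\alpha,\kappa,c}\|\le C_0\delta,$$
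and the frequencies of $m_w$ have modulus at most $|\kappa|+3\mu^3$. For the base waves we write $U_\alpha$ and $m_\alpha$.

Fix a generation $\nu\ge1$, and let $f$ be real with frequencies bounded by $R\le\mu^5/2$. Replacing the $m^0$ in (9) by the corresponding $m$ leaves an error of norm at most $\|f\|/2$, if $\delta$ is small. Apply (9) to this error, and repeat $N$ times. We obtain
$$f=\sum_\alpha\theta_\alpha m_\alpha+\sum_{w\text{ in generation }\nu}\omega_wm_w+f_{\rm err},\tag{14}$$
where
$$\omega_w\ge0,\qquad\sum|\theta|+\sum\omega\le C_0\|f\|,\qquad\|f_{\rm err}\|\le2^{-N}\|f\| .$$
Only labels with $|\kappa|\le R+\mu^4$ are used.

**Step 4: removing the high nonlinear terms.** Let $V=\sum a_wU_w$, with bounded real amplitudes and $\|V\|\le\tau$. Put $v_1=V$. For $2\le l\le4d$, let $\mathcal N_l$ be the part of $\sum_i\mathcal Q_i(v_1+\dots+v_{l-1})$ of degree $l$ in $V$, and set
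$$v_l=-G(\text{high part of }\mathcal N_l),\qquad M_l(V)=\text{low part of }\mathcal N_l .$$
The frequencies of $\mathcal N_l$ lie within $C\mu^5$ of signed sums of $l$ carriers. Thus its high part has good frequencies, and its low part comes exactly from the resonant sums.

By induction, $v_l$ and $M_l$ are the diagonal values of $l$-linear maps of norm at most $C\Lambda^{2l-2}$. Distinct waves have distinct carriers, so
$$M_2(V)=\sum a_w^2m_w .$$
Put $v=\sum v_l$ and $M=\sum_{l=2}^{4d}M_l$. Equations (11) and (13) give
$$F_s(\bar y+Tv)=F_s(\bar y)+M(V)+O\big((\Lambda^2\tau)^{4d+1}\big)\quad\text{in }C^0,\qquad\|v\|\le C\tau.\tag{15}$$

**Step 5: choosing the amplitudes.** We want $M(V)$ to approximate
$$D=\tau^2m_*-\mathsf e-\tau^{2d}m_* .$$
Start with $V_0=\tau\sum_\alpha U_\alpha$, and write $f_\nu=D-M(V_\nu)$. Then $\|f_0\|\le C_0\delta\tau^2$.

Given $V_{\nu-1}$, apply (14) to $f=f_{\nu-1}$ in generation $\nu$. Give the new waves the amplitudes $\sqrt{\omega_w}$, and replace each base amplitude $a_\alpha$ by $\sqrt{a_\alpha^2+\theta_\alpha}$. This defines
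$$V_\nu=V_{\nu-1}+W+Y,$$
where $W$ is the change in the base waves and $Y$ consists of the new waves. We prove inductively that
$$\|f_\nu\|\le\tau^{1/2}\|f_{\nu-1}\|.\tag{16}$$

For small $\delta$, the earlier instances of (16) keep every $a_\alpha^2$ between $\tau^2/2$ and $2\tau^2$. There are $O(\mu^{5n})$ waves, each of norm $O(\mu^{-K})$. By Cauchy–Schwarz,
$$\|W\|\le\|f\|/\tau,\qquad\|Y\|\le\|f\|^{1/2},\qquad\|V_\nu\|\le\tau .$$

The term $M_2$ increases by exactly $f-f_{\rm err}$. For $l\ge3$, expand $M_l(V_\nu)-M_l(V_{\nu-1})$ multilinearly. By $(*)$, terms with exactly one factor $Y$ vanish. Every remaining term contains a factor $W$ or at least two factors $Y$. Their total norm is at most
$$C\sum_{l=3}^{4d}\Lambda^{2l-2}\tau^{l-2}\|f\|\le C\Lambda^4\tau\|f\| .$$
This proves (16).

We must also check the frequency condition in (14). Let $R_\nu$ bound the frequencies of $f_\nu$ and all labels $|\kappa|$ used so far. We can take $R_0\le C\mu^3$ and $R_\nu\le C(R_{\nu-1}+\mu^4)$. The number of generations is fixed, so $R_\nu=O(\mu^4)\le\mu^5/2$ throughout.

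Finally take $V=V_{6d}$ and $y'=\bar y+Tv$. Since $\|f_{6d}\|\le\tau^{3d+2}$ and $\Lambda\le\tau^{-1/100}$, equation (15) gives the required bound on $F_s(y')$. Furthermore,
$$\|y'\|_{C^{k+1}}\le C\Lambda^{k+1}\le\tau^{-d},$$
and, for $j\le k/(4d)$,
$$\|y'-y\|_{C^j}\le C\mu^{j-k}\tau^{-1}+C\tau\Lambda^j\le\tau^{1/2}.\qquad∎$$

### 5.3 Proof of Theorem C

The operator $F_0$ is analytic and $y_0$ is regular. The Cauchy–Kovalevskaya theorem therefore gives an analytic $u$ near $0$ with $DF_0(y_0)u=m_*$. Fix $r,\eta,s_0$ as in Proposition 7, with $r$ so small that $u$ is defined near $Q$ and $y_0$ embeds $Q$.

For $y=y_0-\tau^2u$ we have $F_0(y)+\tau^2m_*=O(\tau^4)$. Choose $\tau$ small, and then $s>0$ small. Then (10) holds with $k=k_0$.

Apply Proposition 7 repeatedly, with parameters $\tau,\tau^d,\tau^{d^2},\dots$. After each step, increase $k$ by one if the new parameter is at most $\tau_{k+1}$, and otherwise leave $k$ unchanged. The last two conditions of (10) are reproduced at each step. The first persists because $k_0/(4d)\ge n+3$ and $\sum_i\tau^{d^i/2}$ is as small as we wish.

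The parameters tend to zero, so $k\to\infty$. The increments are therefore summable in every $C^j(Q)$. The limit is a smooth solution of $F_s(y)=0$, as close to $y_0$ in $C^1$ as we wish. By §2.2, $E$ is smoothly prescribable. ∎
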